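\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Excited states of a Bose-Einstein condensate in a hardening trap:\\ stability at arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider excited states of a one-dimensional Bose-Einstein condensate in a hardening trap, that is, an even anharmonic trap whose curvature grows away from the center. We prove that for repulsive interactions the first excited state is linearly stable for every number of particles. For attractive interactions in a polynomial trap, its branch always contains an interval of oscillatory instability. In polynomial traps we also prove that repulsive states with any number $n$ of nodes are stable at large chemical potential $\omega$. For $V(x)=x^4$ it suffices that $\omega\ge Cn^{8/3}\ln^2(n+1)$. This disproves the conjecture that higher modes in a weakly anharmonic trap are unstable above a threshold number of particles.
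\end{abstract}

\maketitle

\section{Introduction}

A cigar-shaped Bose-Einstein condensate is modeled by the Gross-Pitaevskii equation \cite{Pitaev}
\begin{equation}
i\Psi_t=-\Psi_{xx}+V(x)\Psi-\sigma|\Psi|^2\Psi ,
\end{equation}
where $\sigma=1$ for attractive and $\sigma=-1$ for repulsive interactions. Its nonlinear modes $\Psi=e^{-i\omega t}\psi(x)$ are given by the real localized solutions of
\begin{equation}
\psi''+(\omega-V)\psi+\sigma\psi^3=0 .\label{stat}
\end{equation}
A mode with nodes is a saddle point of the energy. It can be stable only if its oscillations of negative energy do not mix with those of positive energy.

For $V=x^2$, the stability of the one-node mode of small amplitude was proved in Ref.~\cite{PK}. Repulsive modes of large amplitude were constructed in Ref.~\cite{Pel}, and their spectra were studied variationally and numerically in Refs.~\cite{CPK,Theo}. Anharmonic traps were examined by Zezyulin, Alfimov, Konotop and P\'erez-Garc\'{\i}a \cite{ZAKP}, who concluded that anharmonicity generally improves stability. Their argument applies at small amplitude, and their results at finite amplitude are numerical. For $V=x^2+\kappa x^4$, $\kappa>0$, they conjectured that higher repulsive modes are unstable once the number of particles exceeds a threshold. They left open whether such a threshold exists for the modes with one and two nodes. Later numerical work treated moving solitons in anharmonic traps \cite{Parker}, and found six instability windows of the one-node mode for $V=|x|$ \cite{KM}. We know of no proof of stability of an excited state in such traps beyond small amplitudes.

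In this paper we obtain nonperturbative results for traps whose curvature increases outward. We show that the repulsive one-node mode is stable at {\it every} amplitude, and that in polynomial traps the attractive one {\it must} lose stability. We also show that in polynomial traps {\it every} repulsive branch is stable at large amplitude, so that the conjectured threshold does not exist. The main tool is an exact reduction of the stability problem, valid for any potential, which makes the maximum principle applicable.

Section~\ref{General} contains the definitions and the reduction. The first excited state is treated in Sec.~\ref{First} and the higher modes in Sec.~\ref{Higher}. Section~\ref{Conclusion} summarizes the results and lists what remains open.

\section{Definitions and preliminary results}\label{General}

\subsection{Branches of nonlinear modes}

We call $V$ {\it hardening} if it is smooth and even, $V(0)=0$, each of its derivatives is polynomially bounded, and
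\begin{equation}
V''>0,\quad V'''\ge0\quad\mbox{for }x>0,\qquad V'''\not\equiv0 .
\end{equation}
This is assumed throughout. Examples are $x^2+\kappa x^4$ with any $\kappa>0$, $x^4$ and $x^6$.

A {\it mode of order $n$} is an even or odd decaying solution of Eq.~(\ref{stat}) with $n$ zeros. We write $\rho=\psi^2$ and $N=\int\rho\,dx$. As in Ref.~\cite{ZAKP}, $\Gamma_n^{(a)}$ and $\Gamma_n^{(r)}$ denote the attractive and repulsive branches of such modes that bifurcate from the linear level $\tilde\omega_n$. The value $\sigma=0$ will stand for the linear problem. Modes, and square integrable solutions of the linearized equations, decay rapidly together with their derivatives, while $\psi'/\psi$ grows at most polynomially. We use these standard facts to discard boundary terms at infinity.

Define the pressure $P$ and the function $T$ by
\begin{equation}
P=\psi'^2+(\omega-V)\rho+\tfrac{\sigma}{2}\rho^2=\int_x^\infty V'\rho\,dx>0,\qquad T=6P+\sigma\rho^2 .\label{P}
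\end{equation}
The two forms of $P$ agree by Eq.~(\ref{stat}). We claim that
\begin{equation}
\Pi:=\psi'^2-\psi\psi''=P+\tfrac\sigma2\rho^2\ge0,\qquad\mbox{and hence}\quad T\ge4P.\label{Pi}
\end{equation}
Only $\sigma=-1$ needs an argument. In this case $\Pi'=-\rho(V'+\rho')$. At a negative minimum of $\Pi$ we would have $\rho>0$ and $0\le\Pi''=-\rho(V''+\rho'')$. This is impossible, because there $\rho''=4\psi'^2-2\Pi>0$. Thus $|\psi|$ is log-concave on each nodal interval and has a single maximum in it.

\subsection{The stability problem (general)}

Linearization about a mode gives the eigenvalue problem
\begin{equation}
L_-L_+u=\Lambda u,\qquad L_-=-\frac{d^2}{dx^2}+V-\omega-\sigma\rho,\qquad L_+=L_--2\sigma\rho .\label{eig}
\end{equation}
The mode is {\it linearly stable} if all $\Lambda$ are real and nonnegative. We have $L_-\psi=0$ and $L_+\psi'=-V'\psi$. By Sturm's theorem $L_-$ has exactly $n$ negative eigenvalues.

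Let $H$ be the space with norm $[\int(u'^2+(1+V)u^2)\,dx]^{1/2}$, and let $H_0=\{u\in H:\langle u,\psi\rangle=0\}$. On $H_0$ we introduce the quadratic forms
\begin{equation}
B(u)=\langle L_+u,u\rangle,\qquad K(u)=\langle L_-^{-1}u,u\rangle,\qquad A_\Lambda=B-\Lambda K .
\end{equation}
A number $\Lambda\ne0$ is an eigenvalue of (\ref{eig}) exactly when $A_\Lambda$ has a nontrivial kernel in $H_0$.

\subsection{Krein signature}

The Krein signature of an eigenvalue $\Lambda>0$ is the sign of $B$ on its eigenfunction \cite{MacKay}. We call a mode of order $n$ {\it separated} if its nonzero eigenvalues are positive and semisimple, the lowest $n$ of them have negative signature, and all the others are larger and have positive signature. A separated mode is linearly stable. We use the following version of the standard criterion for definite pencils.

\begin{lemma}\label{crit}
Suppose that $A_{\Lambda_*}$ is positive definite on $H_0$ for some $\Lambda_*>0$, and that $B$ is negative definite on an $n$-dimensional subspace of $H_0$. Then the mode is separated.
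\end{lemma}
\begin{proof}
The form $A_{\Lambda_*}$ differs from the squared norm of $H$ by a compact form, so it defines an equivalent inner product. The compact nondegenerate form $K$ is diagonal in an orthonormal basis $u_i$, with $K(u_i)=k_i\neq0$ and $B(u_i)=1+\Lambda_*k_i$. At most $n$ of the $k_i$ are negative, and at least $n$ of the $1+\Lambda_*k_i$ are negative. Hence both numbers are negative for the same $n$ indices and positive for all the others. The eigenvalues $\Lambda_*+1/k_i=B(u_i)/k_i$ therefore have the stated properties.
\end{proof}

\subsection{The stability problem (displacement variables)}

To a perturbation $u\in H_0$ we assign the transported mass $m$ and the displacement $\xi$:
\begin{equation}
m(x)=\int_x^\infty\psi u\,dx,\qquad\xi=m/\rho,\qquad u=-2\psi'\xi-\psi\xi' .
\end{equation}
We call $u$ {\it regular} if $m$ vanishes at every node of $\psi$.

\begin{lemma}\label{reg}
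For regular $u$,
\begin{equation}
K(u)=\int\rho\xi^2dx,\qquad B(u)=\int\left(\rho\xi''^2+T\xi'^2+2V''\rho\xi^2\right)dx .\label{BK}
\end{equation}
\end{lemma}
\begin{proof}
By density we may take $u\in C_c^\infty$, and then $\xi\in C_c^\infty$. The function $v=\psi\int^x\xi$ solves $L_-v=u$, and integration by parts gives $K$. From $L_+\psi'=-V'\psi$ and $L_+\psi=-2\sigma\psi^3$ we get
\begin{equation}
L_+u=\psi\xi'''+4\psi'\xi''+(4\psi''+2\sigma\psi^3)\xi'+2V'\psi\xi .\label{Lu}
\end{equation}
Together with (\ref{P}) this gives $\rho(L_+u/\psi)'=(\rho\xi'')''-(T\xi')'+2V''\rho\xi$. Now multiply by $\xi$ and integrate. The nodes contribute nothing, because $m$ has double zeros there.
\end{proof}
Formula (\ref{BK}) is the second variation of the energy along displacements in the sense of McCann \cite{McCann}. The role of log-concavity in its kinetic part is known \cite{Conforti}.

Next let $(u,v)$ be a decaying solution, for $x>0$, of
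\begin{equation}
L_+u=\Lambda v,\qquad L_-v=u .\label{sys}
\end{equation}
Then $m=\psi v'-\psi'v$ and $\xi=(v/\psi)'$. Away from the nodes put
\begin{equation}
s=-\xi',\quad q=2(\psi'u'-\psi''u)+\Lambda\psi v-2V'm,\quad g=(u/\psi)'-\sigma m,\quad Y=\rho g' .
\end{equation}
Since $(\psi u'-\psi'u)'=-\psi(\Lambda v+2\sigma\rho u)$, we have
\begin{equation}
Y=-\Lambda\psi v-\sigma\psi^3u-2(\psi'/\psi)(\psi u'-\psi'u).\label{Y}
\end{equation}
These functions satisfy four identities:
\begin{align}
q'&=(\Lambda-2V'')m,\label{I1}\\
-(\rho s')'+Ts&=q,\label{I2}\\
Y'&=2Pg-(\Lambda-2\sigma P)m,\label{I3}\\
Y+q&=2Pu/\psi-2V'm=-2(P^2/\rho)(m/P)'.\label{I4}
\end{align}
Identity (\ref{I1}) follows from $(\psi'u'-\psi''u)'=-\Lambda\psi'v-V'\psi u$. For (\ref{I2}), substitute (\ref{Lu}) for $\Lambda v$ in $q$. For (\ref{I3}), differentiate (\ref{Y}) and use $(\psi'/\psi)'=-P/\rho-\sigma\rho/2$. For (\ref{I4}), add (\ref{Y}) to $q$ and use (\ref{Pi}).

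The structure behind (\ref{I3}) is as follows. With $M=-\rho^{-1}\partial_x\rho\,\partial_x+2P/\rho$ one has $g=M\xi$, and the stability problem becomes
\begin{equation}
M^2\xi+2\sigma P\xi=\Lambda\xi .\label{square}
\end{equation}
So, whatever the trap, the linearized operator is conjugate to a perfect square plus a multiple of the pressure. Conjugations of this Darboux type were used for solitons without a potential in Ref.~\cite{CGNT}.

\section{Anharmonic potentials (I): The first excited state}\label{First}

\subsection{General comments}

In this section $n=1$, $\psi>0$ for $x>0$, and $\alpha=\psi'(0)>0$. Thus $P(0)=\alpha^2$ and $T(0)=6\alpha^2$. All even functions in $H$ belong to $H_0$, and all odd functions in $H_0$ are regular. Let $\pm y$ be the maxima of $\rho$. The even function equal to $\psi'$ on $[-y,y]$ and to zero elsewhere has
\begin{equation}
B=-\tfrac12\int_{-y}^yV'\rho'\,dx<0 .\label{neg}
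\end{equation}
Hence the second hypothesis of Lemma~\ref{crit} always holds. Also $\psi'$ is regular, with $\xi=-1/2$, so that
\begin{equation}
A_\Lambda\ge0\mbox{ on even functions}\quad\Longrightarrow\quad\Lambda\le2\int V''\rho\,dx\Big/\int\rho\,dx .\label{upper}
\end{equation}
The monotonicity of $V''$ enters through the next lemma.

\begin{lemma}\label{sign}
Let a decaying solution of (\ref{sys}) satisfy $u'(0)=0$, and $m>0$ for $x>0$. Then $\Lambda>2V''(0)$, and $q>0$, $s>0$ for $x>0$.
\end{lemma}
\begin{proof}
We have $q(0)=q(\infty)=0$, and $\Lambda-2V''$ is nonincreasing and nonconstant. By (\ref{I1}) it is positive at first and negative eventually, and $q>0$.

If $m(0)>0$, then $s\to+\infty$ as $x\to0$. If $m(0)=0$, then $m=-\alpha u(0)x^2/2+O(x^4)$ and $s(0)=0$. Suppose that $s<0$ on a maximal interval. Then $\rho s'\le0$ at its left end and $\rho s'\ge0$ at its right end, even if that end is $+\infty$. But $\rho s'$ strictly decreases on the interval by (\ref{I2}). Hence $s\ge0$, and (\ref{I2}) also excludes an interior zero.
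\end{proof}

\subsection{Repulsive nonlinearity}

\begin{theorem}\label{T1}
In a hardening trap, every repulsive mode of order one is separated. In particular, $\Gamma_1^{(r)}$ is linearly stable for all $N$.
\end{theorem}

We construct an auxiliary solution of (\ref{sys}) and show that its parameter can serve as $\Lambda_*$ in Lemma~\ref{crit}.

\paragraph{An auxiliary solution.}
Since $L_+=L_-+2\rho$, the operator $L_+$ with a Dirichlet condition is positive on $(0,\infty)$. Hence $L_+\varphi=0$ has a decaying solution $\varphi$ that is positive on $[0,\infty)$.

Given $u\in L^2(0,\infty)$, extend it evenly and set $v=L_-^{-1}u+\gamma\psi$ for $x>0$. Fix $\gamma$ by $\int_0^\infty v\varphi\,dx=0$. Let $\tilde u={\cal G}u$ be the decaying solution of $L_+\tilde u=v$, $\tilde u(0)=0$. The operator $\cal G$ is compact, and
\begin{equation}
\varphi^2(\tilde u/\varphi)'=\int_x^\infty v\varphi\,dx .\label{G}
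\end{equation}
In particular $\tilde u'(0)=0$.

If $u\ge0$ and $u\not\equiv0$, then $v/\psi$ is nondecreasing and tends to $-\infty$ as $x\to0$. So the right side of (\ref{G}) is nonnegative, and it is positive for small $x>0$. Therefore $\tilde u>0$ for $x>0$. A continuous $u\ge0$, $u\not\equiv 0$, with compact support in $(0,\infty)$ then satisfies ${\cal G}u\ge cu$ with $c>0$. Thus $\cal G$ has positive spectral radius.

By the Krein-Rutman theorem \cite{KR}, a compact positivity-preserving operator with positive spectral radius has this radius as an eigenvalue, with a nonnegative eigenfunction. We obtain $\Lambda=\Lambda_*>0$ and a decaying solution of (\ref{sys}) with
\begin{equation}
u(0)=u'(0)=0,\qquad m>0\quad\mbox{on }[0,\infty).
\end{equation}
By Lemma~\ref{sign}, $q>0$ and $s>0$ for $x>0$.

\paragraph{The sign of $v'(0)$.}
Divide (\ref{I3}) by $P$, differentiate, and use (\ref{I4}). For $\sigma=-1$ this gives
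\begin{equation}
\left(\frac{Y'}{P}\right)'=\left(\frac2\rho+W\right)Y+Wq+\frac{2V'\rho m}{P},\qquad W=\frac{(\Lambda+2P)\rho}{2P^2}>0 .\label{key}
\end{equation}
The last two terms are positive for $x>0$. They come from the hardening of the trap and from the repulsion, respectively.

Near the origin $\psi u'-\psi'u=-\Lambda\alpha[v(0)x^2/2+v'(0)x^3/3]+O(x^4)$. Hence (\ref{Y}) gives
\begin{equation}
Y=-\tfrac13\Lambda\alpha\,v'(0)\,x^2+O(x^3).\label{Y0}
\end{equation}
So $Y$ vanishes at $0$ and at $\infty$. By (\ref{key}) it has no nonnegative interior maximum, and therefore $Y<0$ for $x>0$.

For small $x$ the function $b=x^{5/2}$ satisfies $(b'/P)'>(2/\rho+W)b$, because $15/4>2$. The same maximum principle, applied to $Y+\epsilon b$ on a short interval, gives $Y\le-\epsilon x^{5/2}$ for some $\epsilon>0$. By (\ref{Y0}), $\gamma=v'(0)/\alpha>0$.

\paragraph{Positivity of $A_{\Lambda_*}$.}
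Extend $u$ evenly. For $x>0$ we have $L_+u-\Lambda_*L_-^{-1}u=\Lambda_*\gamma\psi$. Hence, for every $w\in H_0$ with transported mass $m_w$,
\[
A_{\Lambda_*}(u,w)=2\Lambda_*\gamma\,m_w(0).
\]
Thus $A_{\Lambda_*}(u)>0$, and $u$ is $A_{\Lambda_*}$-orthogonal to the regular functions. These have codimension one in $H_0$.

Now let $w\in C_c^\infty$ be regular, with displacement $\zeta$. By (\ref{I1}) and (\ref{I2}), $(2V''-\Lambda_*)\rho=-q'/\xi$ and $T=[q+(\rho s')']/s$. Integration by parts gives the Picone-type identity
\begin{equation}
\int_0^\infty\!\left[\rho\zeta''^2+T\zeta'^2+(2V''-\Lambda_*)\rho\zeta^2\right]dx=\int_0^\infty\!\left\{\rho s^2\left[\left(\frac{\zeta'}{s}\right)'\right]^2+qs\left(\frac\zeta\xi+\frac{\zeta'}s\right)^2\right\}dx .
\end{equation}
The boundary terms $q\zeta^2/\xi$ and $\rho s'\zeta'^2/s$ vanish at the origin. For general regular $w$ the identity holds with ``$\ge$'', by Fatou's lemma. Its right side vanishes only if $m_w$ is a multiple of $m$ on $x>0$. This forces $m_w=0$ there, since $m_w(0)=0<m(0)$. The half-line $x<0$ is treated in the same way.

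By Lemma~\ref{reg}, $A_{\Lambda_*}$ is positive definite on the regular functions, and hence on $H_0$. Lemma~\ref{crit} and (\ref{neg}) now prove Theorem~\ref{T1}.\hfill$\square$

\subsection{Attractive nonlinearity}

\begin{theorem}\label{T2}
Let $V$ be a hardening polynomial. The modes of $\Gamma_1^{(a)}$ are separated for small $N$. The branch contains an open interval of $\omega$ on which (\ref{eig}) has nonreal eigenvalues.
\end{theorem}

The proof uses two lemmas. The first shows that the lowest even eigenvalues of opposite signatures cannot pass through each other. The second shows that they cannot keep their initial order forever.

\begin{lemma}\label{simple}
Let $\sigma\in\{0,1\}$ and $\Lambda>0$. If $A_\Lambda\ge0$ on even functions, then its even kernel has dimension at most one.
\end{lemma}
\begin{proof}
Suppose not. Then all even solutions of (\ref{sys}) decay. Choose two of them with $(u_1,v_1)=(-1,0)$ and $(u_2,v_2)=(0,-1)$ at $x=0$. Write $[f,h]=f_1h_2-f_2h_1$.

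(i) {\it The function $[u,v]$ has at most one positive zero.} On even pairs consider the form
\[
Q(u,v)=B(u)-2\Lambda\langle u,v\rangle+\Lambda\langle L_-v,v\rangle=A_\Lambda(u)+\Lambda\langle L_-\hat v,\hat v\rangle,\qquad\hat v=v-L_-^{-1}u .
\]
It has one negative and two null directions. If $[u,v](b)=0$, then some solution vanishes at $b$, and we truncate it to $|x|>b$. Two such truncations, together with the kernel, would span a four-dimensional space on which $Q=0$. This is impossible.

(ii) {\it $[v,m]>0$ for $x>0$.} We have $[v,v']'=[u,v]$ and $[u,v](0)=1$, while $[v,v']$ vanishes at $0$ and at $\infty$. By (i), $[v,v']>0$ in between. Finally, $[v,m]=\psi[v,v']$.

(iii) {\it $[m,m']<0$ for $x>0$.} Near the origin $[m,m']\sim-\alpha^2x$. If $[m,m'](b)=0$, then some solution has $m(b)=u(b)=0$. Let $\bar u$ be the truncation of $u$ to $|x|>b$. For $x>0$, $L_-^{-1}\bar u$ is the truncation of $v-\psi\,v(b)/\psi(b)$. Therefore $A_\Lambda(\bar u)=2\Lambda m(b)v(b)/\psi(b)=0$. Since $A_\Lambda\ge0$, the function $\bar u$ lies in the kernel. It vanishes on an interval, which contradicts uniqueness for (\ref{sys}).

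(iv) {\it $m_1>0$ for $x>0$.} Near the origin $m_1\sim\alpha x^2/2$. At a first positive zero $b$ we would have $v_1(b)>0$, since $v_1/\psi$ increases from $0$. Then $m_2(b)>0$ by (ii), and $m_1'(b)>0$ by (iii). This cannot happen at a first zero.

Lemma~\ref{sign} thus applies to $(u_1,v_1)$. For this solution $s$ is smooth and odd, $s=s_1x+s_3x^3+\dots$. By (\ref{I1}), $q=q_3x^3+\dots$ with $q_3=\alpha[\Lambda-2V''(0)]/6>0$. Equation (\ref{I2}) gives first $4\alpha^2s_1=0$ and then $-6\alpha^2s_3=q_3$. So $s<0$ for small $x>0$, contrary to Lemma~\ref{sign}.
\end{proof}

\begin{lemma}\label{bound}
Let $\sigma=1$ and let $V$ be a hardening polynomial. The modes of order one for which $A_\Lambda\ge0$ on even functions, for some $\Lambda\ge0$, form a bounded set in $(\omega,\psi)\in\mathbb R\times H$.
\end{lemma}
\begin{proof}
All integrals are over $x>0$. Let $\lambda_0<0$ be the lowest eigenvalue of $L_-$. The test function $|\psi|$ gives $2\int\rho^2\le\Lambda\int\rho/|\lambda_0|$. With (\ref{upper}) we obtain
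\begin{equation}
|\lambda_0|\int\rho^2\le\int V''\rho .\label{nec}
\end{equation}
Let $a=\psi(y)=\max\psi$. From $P(y)>0$ we get $V(y)-\omega<a^2/2$, and $\omega<\tilde\omega_1$ by Sturm comparison. It suffices to bound $a$, because $\int(\psi'^2+V\rho)\le(\omega+a^2)\int\rho$ and $V\to\infty$.

Suppose $a\to\infty$. Along a subsequence, $\psi(y+t/a)/a$ converges locally to a solution of $f''=(\beta-f^2)f$ with $f(0)=1$, $f'(0)=0$ and $0\le\beta\le1/2$. Here we used $|V'|\le C(1+V)$. The limit is nonnegative for $t>0$, which forces $\beta=1/2$ and $f={\rm sech}(t/\sqrt2)$. Since $\psi(0)=0$, it follows that $ay\to\infty$.

By log-concavity, $\psi\le Cae^{-ca|x-y|}$ for $x>0$. Therefore
\[
\int\rho\le Ca,\qquad\int\rho^2\ge ca^3,\qquad caV'(y)\le\alpha^2=\int V'\rho\le Ca^3,\qquad\int V''\rho\le CaV''(y)\le\frac{C\alpha^2}{y}.
\]
We used that the polynomials $V'$ and $V''$ grow by a bounded factor when $x$ is doubled, and that $xV''\le CV'$.

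Test $L_-$ with the even extension of $\psi+\epsilon(1-ax)_+$. The quadratic form on the half-line is at most $-2\epsilon\alpha+C\epsilon^2a$. The choice $\epsilon=\alpha/(Ca)$ gives $|\lambda_0|\ge c\alpha^2/a^2$. Now (\ref{nec}) gives $ay\le C$, a contradiction.
\end{proof}

{\it Proof of Theorem~\ref{T2}.}
For $\sigma=0$, the form $A_\Lambda$ is nonnegative exactly when $(\tilde\omega_1-\tilde\omega_0)^2\le\Lambda\le(\tilde\omega_2-\tilde\omega_1)^2$. Let $N\to0$ in the proof of Theorem~\ref{T1}, where $\Lambda_*$ stays bounded by (\ref{upper}). We find that this interval is not empty. By Lemma~\ref{simple} it is not a single point. Hence $\tilde\omega_2-\tilde\omega_1>\tilde\omega_1-\tilde\omega_0$. (Level inequalities of this type are classical \cite{GM}.) For $\Lambda$ inside the interval, $A_\Lambda$ is positive definite, and it stays so for small $N$. Lemma~\ref{crit} gives the first claim.

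Along the branch $L_+$ has no odd kernel, because $\langle L_+\psi,\psi\rangle<0$ while $B>0$ on the odd functions in $H_0$, by Lemma~\ref{reg}. So the implicit function theorem continues the branch toward smaller $\omega$ as long as it stays bounded. It keeps one node, since $0$ remains the second eigenvalue of $L_-$. It cannot return to $\psi=0$, since that would require $\omega\to\tilde\omega_1$.

Let $S$ be the set of those $\omega$ on the branch for which $A_\Lambda\ge0$ on even functions for some $\Lambda\ge0$. It is closed, by (\ref{upper}). Let $(\omega_c,\tilde\omega_1)$ be the maximal interval contained in $S$. By Lemma~\ref{bound}, $\omega_c$ is finite and the branch continues through it. Thus $\omega_c\in S$, with some $\Lambda_c$ that is positive by (\ref{neg}), and there are points outside $S$ arbitrarily close to $\omega_c$. Consequently $A_{\Lambda_c}$ has an even kernel at $\omega_c$. By Lemma~\ref{simple} this kernel is spanned by a single function $u$.

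Let $\lambda(\Lambda,\omega)$ be the lowest even eigenvalue of $L_+-\Lambda L_-^{-1}$. It is simple at $(\Lambda_c,\omega_c)$. It therefore extends to a function that is holomorphic in $\Lambda$ in a fixed disc around $\Lambda_c$ and continuous in $\omega$ \cite{Kato}.

The function $\lambda(\cdot,\omega_c)$ is not identically zero. Otherwise $A_\Lambda(u)=(\Lambda_c-\Lambda)K(u)$ would be nonnegative on both sides of $\Lambda_c$, and hence zero. Then $u$ would lie in the kernel of $A_\Lambda$ for an interval of $\Lambda$, giving $L_-^{-1}u=0$.

By Hurwitz's theorem, $\lambda(\cdot,\omega)$ has a zero near $\Lambda_c$ for every $\omega$ near $\omega_c$. This zero is an eigenvalue of (\ref{eig}). If it is real, then $\omega\in S$. So it is nonreal on the nonempty open set of nearby $\omega\notin S$.\hfill$\square$

\section{Anharmonic potentials (II): Higher modes}\label{Higher}

\subsection{General comments}

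In this section $\sigma=-1$ and $V$ is a hardening polynomial, of degree $d\ge4$. The constants $c$ and $C$ depend only on $V$.

\begin{theorem}\label{T3}
There is $\varepsilon=\varepsilon(V)>0$ such that every repulsive mode of order $n\ge1$ is separated, and hence linearly stable, provided that
\begin{equation}
\omega\ge1/\varepsilon,\qquad nV'(X)\le\varepsilon\,\omega^{1/2-2/d},\qquad\mbox{where }X=n\,\omega^{-1/2}\ln\omega .\label{cond}
\end{equation}
\end{theorem}

For each fixed $n$, condition (\ref{cond}) holds at all large $\omega$. Explicit sufficient conditions are
\begin{equation}
\omega\ge Cn^{8/3}\ln^2(n+1)\quad\mbox{for }V=x^4,\qquad\omega\ge C_\kappa n^4\ln^2(n+1)\quad\mbox{for }V=x^2+\kappa x^4 .\label{explicit}
\end{equation}
Since $N$ is bounded when $\omega$ is bounded (see the comparison below), the theorem covers all sufficiently large $N$ on each branch.

Define $R>0$ by $V(R)=\omega$, so that $R$ is of order $\omega^{1/d}$, and put $E=1+n\sqrt\omega\,V'(X)$. By (\ref{cond}), both $XV'(X)$ and $ER^2/\omega$ tend to zero with $\varepsilon$, and therefore so does $X$. We take $\varepsilon$ as small as needed. The idea of the proof is that eigenvalues of negative signature are $O(E)$, while the others are at least of order $\omega/R^2$.

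Let $x_1<\dots<x_n$ be the nodes and $y_0<\dots<y_n$ the maxima of $\rho$.

\subsection{Positions of the nodes}

Let $\psi_0$ be the positive mode with the same $\omega$, and let $P_0$ be its pressure. The standard comparison argument gives $|\psi|\le\psi_0\le\sqrt\omega$. By log-concavity, $\psi_0$ decreases for $x>0$.

If a solution $F$ of (\ref{stat}) has no zero in $(x-h,x+h)$, then
\begin{equation}
F(x)^2\ge\omega-\max_{[x-h,x+h]}V-(\pi/2h)^2 .\label{sweep}
\end{equation}
To see this, take the largest multiple of $\cos[\pi(\cdot-x)/2h]$ lying below $|F|$, and use (\ref{stat}) at the point of contact.

In particular $\psi_0^2\ge\omega-C$ on $[-2,2]$. On the same interval, $\rho\ge\omega/2$ at distance at least $\pi/\sqrt\omega$ from the nodes. At such points the difference $e=\psi_0-|\psi|$ satisfies $e''=(V-\omega+\psi_0^2+\psi_0|\psi|+\rho)e\ge\omega e$. Hence
\begin{equation}
0\le e(x)\le C\sqrt\omega\,\exp\left[-\sqrt\omega\,\min\left(\tfrac12,\min_j|x-x_j|\right)\right],\qquad|x|\le1 .\label{tail}
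\end{equation}

Let $\ell=(d+3)\omega^{-1/2}\ln\omega$. One of the intervals $(2i\ell,2i\ell+2\ell)$, $0\le i\le n$, contains no node. Call its midpoint $z$, so that $\ell\le z\le CX$. By (\ref{tail}) and the equation for $e$, we have $\sqrt\omega\,e+|e'|\le C\omega^{-d-2}$ at $z$. So the function
\[
D(x)=P_0-P=\int_x^\infty V'(\psi_0^2-\rho)\,dx
\]
satisfies $D(z)\le C\omega^{-d-1}$.

We claim that $x_n<z$. Take $\psi>0$ for $x>x_n$. The Wronskian identity for $\psi_0$ and $\psi$ gives
\[
\psi_0(x_n)\psi'(x_n)=\int_{x_n}^\infty\psi_0\psi\,(\psi_0^2-\rho)\,dx\le\psi_0(x_n)\psi(y_n)\int_{x_n}^\infty(\psi_0^2-\rho)\,dx .
\]
On $[x_n,y_n]$ we have $\omega-V-\rho\ge\omega-V(y_n)-\rho(y_n)\ge0$. Hence $\psi$ is concave there, $y_n\le R$, and $\psi(y_n)\le R\psi'(x_n)$. So the last integral is at least $1/R$. If $x_n>z$, this gives $D(z)\ge V'(\ell)/R\ge\omega^{-d}$, a contradiction. Thus all the nodes lie in $(-z,z)$.

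By (\ref{tail}), $D\le D(z)+Cn\sqrt\omega\,V'(z)\le CE$ on $[-z,z]$. Equation (\ref{P}) can be written as
\[
\tfrac12(\omega-V)^2-P=\tfrac12(\omega-V-\rho)^2-\psi'^2 .
\]
For $\psi_0$ this quantity is at most $C$ on $[-1,1]$. For $\psi$ it is therefore at most $CE$ on $[-z,z]$. Consequently
\begin{equation}
\omega-\rho(y_j)\le C\sqrt E\quad(1\le j\le n-1),\qquad\omega-\rho(z)\le C,\qquad y_n\le C .\label{max}
\end{equation}
The last bound follows from $\omega-V(y_n)\ge\rho(y_n)\ge\rho(z)$.

\subsection{Separation of the spectrum}

\paragraph{Regular perturbations.}
By (\ref{sweep}), $\rho\ge c\omega$ on $[R/4,R/2]$. By (\ref{Pi}) and the monotonicity of $P$, $T\ge c\omega^2$ for $|x|\le R/2$. Also $V''\ge c\omega/R^2$ for $|x|\ge R/4$. Poincar\'e's inequality gives
\[
\int_{|x|<R/4}\rho\zeta^2dx\le C\omega\int_{R/4}^{R/2}\zeta^2dx+C\omega R^2\int_{|x|<R/2}\zeta'^2dx .
\]
By Lemma~\ref{reg}, it follows that
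\begin{equation}
K(w)\le C(R^2/\omega)B(w)\quad\mbox{for all regular }w.\label{sound}
\end{equation}

\paragraph{Motion of the nodes.}
For the rest of this subsection we measure $x$ in units of $\omega^{-1/2}$ and $\psi$ in units of $\omega^{1/2}$. The chemical potential becomes $1$, and the potential becomes $U(x)=V(x/\sqrt\omega)/\omega$. Put $\delta=\sqrt E/\omega\le\omega^{-1/2}$. Then (\ref{sound}) says that $\delta^2K(w)\le o(1)B(w)$ as $\varepsilon\to0$.

The points $y_1,\dots,y_{n-1}$ divide $[-z,z]$ into intervals $I_1,\dots,I_n$, with $x_j\in I_j$. On each $I_j$ we have
\[
U\le C\delta,\qquad|U'|\le C\delta^2,\qquad\|U'\|_{L^2(I_j)}\le C\delta,\qquad\int_{I_j}(1-\rho+|\psi'|+\psi'^2)\,dx\le C .
\]
The last bound uses (\ref{tail}) and the single maximum of $|\psi|$ in each nodal interval.

By (\ref{tail}) and (\ref{max}), $1-\rho$ and $\psi'$ are $O(\delta)$ at the ends of $I_j$. By Gronwall's inequality, $1-\rho$, $\psi'$ and $\psi''$ are $O(\delta)$ within unit distance of these ends. Since $P'=-U'\rho$, we get $P=\frac12+O(\delta)$ on $I_j$. In particular $T\ge1$ there, and $\psi'(x_j)^2=\frac12+O(\delta)$. So $\psi(x_j+t)\to\pm\tanh(t/\sqrt2)$ locally with all derivatives as $\varepsilon\to0$, uniformly in $j$ and $n$.

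Let $\chi_j$ be a smooth cutoff supported in $I_j$ and equal to $1$ at distance at least $1$ from its ends. Set
\[
m_j=\chi_j(1-\rho),\qquad u_j=-m_j'/\psi=2\chi_j\psi'-\chi_j'(1-\rho)/\psi .
\]
Each $u\in H_0$ can be written uniquely as $u=\sum a_ju_j+w$, with $w$ regular. Let $\zeta$ be the displacement of $w$.

We have $L_+u_j=-2\chi_jU'\psi+r_j$, where $r_j=O(\delta)$ is supported within unit distance of the ends of $I_j$. With norms taken in $L^2(I_j)$, it follows that
\begin{equation}
|B(u_j)|\le C\delta^2,\qquad|B(u_j,w)|\le C\delta\|\zeta'\|+C\delta^2\|\psi\zeta\| .\label{Bj}
\end{equation}

A solution of $L_-v_j=u_j$ has $(v_j/\psi)'=m_j/\rho$, so it is a multiple of $\psi$ on either side of $I_j$. Hence $K(u_i,u_j)=0$ for $i\ne j$, and clearly $B(u_i,u_j)=0$ as well. Integration by parts gives
\[
K(u_j,w)=\int m_j\zeta\,dx,\qquad K(u_j)={\rm f.p.}\!\int\frac{m_j^2}{\rho}\,dx ,
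\]
where f.p. is the Hadamard finite part at $x_j$. As $\varepsilon\to0$, the last integral tends to
\[
\sqrt2\;{\rm f.p.}\!\int({\rm csch}^2t-{\rm sech}^2t)\,dt=-4\sqrt2 .
\]
Indeed, far from $x_j$ the function $1-\rho$ is uniformly small on $I_j$, by log-concavity, and its integral is bounded. Since $|\psi|\ge c$ on $I_j$ for $|x-x_j|\ge1$, we also have $\|\zeta\|\le C(\|\psi\zeta\|+\|\zeta'\|)$. Therefore
\begin{equation}
K(u_j)\le-5,\qquad|K(u_j,w)|\le C(\|\psi\zeta\|+\|\zeta'\|).\label{Kj}
\end{equation}

Sum (\ref{Bj}) and (\ref{Kj}) over $j$, using Lemma~\ref{reg} and the Cauchy-Schwarz inequality. With a constant $C_1$ independent of $n$,
\[
B(u)\ge\tfrac12B(w)-C_1\delta^2\left(|a|^2+K(w)\right),\qquad K(u)\le-|a|^2+C_1\left(K(w)+B(w)\right).
\]
Take $\Lambda_*=2C_1\delta^2$. Then $A_{\Lambda_*}(u)\ge C_1\delta^2|a|^2+(\frac12-o(1))B(w)$, so $A_{\Lambda_*}$ is positive definite.

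\subsection{Directions of negative energy}

It remains to verify the second hypothesis of Lemma~\ref{crit}. We return to the original units. Let $t_j=\psi'$ on $[y_{j-1},y_j]$ and $t_j=0$ elsewhere, and put $\rho_j=\rho(y_j)$. Then
\[
\langle L_+t_j,t_j\rangle=-\tfrac12b_j,\quad b_j=\int_{y_{j-1}}^{y_j}V'\rho'\,dx,\qquad\langle t_j,\psi\rangle=\tfrac12\Delta_j,\quad\Delta_j=\rho_j-\rho_{j-1} .
\]
For odd $n$ the central interval has $\Delta_j=0$ and $b_j>0$. By symmetry it is enough to consider the intervals with $y_{j-1}\ge0$.

As in Sonin's theorem on successive maxima, consider $\Phi=P-(\omega-V)\rho_j+\rho_j^2/2$. It satisfies $\Phi(y_j)=0$ and $\Phi'=V'(\rho_j-\rho)$, and $\Phi=\psi'^2$ wherever $\rho=\rho_j$. At a last point of $[y_{j-1},y_j)$ with $\rho=\rho_j$ we would have $\psi'^2=\Phi<0$. Hence $\rho<\rho_j$ on this interval, and
\[
b_j=V'(y_{j-1})\Delta_j+\int_{y_{j-1}}^{y_j}V''(\rho_j-\rho)\,dx>0 .
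\]

Put $f_j=\omega-V(y_j)-\rho_j\ge0$. Then $f_{j-1}-f_j=\Delta_j+V(y_j)-V(y_{j-1})$, so $f_{j-1}\ge\Delta_j$. Evaluating $\Phi(y_{j-1})$ and using $V'\le xV''$, we find
\[
\tfrac12\Delta_jf_{j-1}\le\Delta_j\left(f_{j-1}-\tfrac12\Delta_j\right)=\int_{y_{j-1}}^{y_j}V'(\rho_j-\rho)\,dx\le y_nb_j .
\]
Thus $\Delta_j^2/b_j\le2y_n(1-f_j/f_{j-1})$. For $j=n$ we bound the bracket by $1$, and for $j<n$ by $\ln(f_{j-1}/f_j)$. All $f_j$ are at most $\omega$. Moreover $f_{n-1}\ge V(\omega^{-1/2})$ for $n\ge2$, because $y_n-y_{n-1}\ge\pi/\sqrt\omega$ by Sturm comparison. With (\ref{max}) we obtain $\sum_j\Delta_j^2/b_j\le C\ln\omega$.

Finally, choose a smooth bump $t_*$ supported in $[R/4,R/2]$ with $\langle t_*,\psi\rangle=1$ and $\langle L_+t_*,t_*\rangle\le C/R$. This is possible because $\rho\ge c\omega$ there. Its support is disjoint from those of the $t_j$. For $t=\sum c_jt_j\ne0$, the function $t-\langle t,\psi\rangle t_*$ lies in $H_0$, and
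\[
B\big(t-\langle t,\psi\rangle t_*\big)\le-\left(\frac12-\frac{C\ln\omega}{R}\right)\sum_jc_j^2b_j<0 .
\]
Lemma~\ref{crit} now proves Theorem~\ref{T3}.\hfill$\square$

\begin{table}[h]
\begin{tabular}{||p{3cm}|p{5.5cm}|p{6.5cm}||}
\hline\hline
& Ref.~\cite{ZAKP} & Proved here\\
\hline\hline
$n=1$, $\sigma=-1$ & Stable in the computed range. & {\bf Stable for all} $N$ in every hardening trap.\\
\hline
$n=1$, $\sigma=1$ & Instability found numerically. & {\bf Stable} for small $N$ and {\bf unstable} on an interval, in every hardening polynomial trap.\\
\hline
$n\ge2$, $\sigma=-1$ & Conjectured unstable at large $N$ for $x^2+\kappa x^4$. Stable in the computed range for $x^4$. & {\bf Stable at large} $N$, for every $n$ and every hardening polynomial trap, with the bounds (\ref{cond}) and (\ref{explicit}).\\
\hline\hline
\end{tabular}
\caption{Earlier findings and the results of Theorems~\ref{T1}--\ref{T3}.}\label{Table}
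\end{table}

\section{Conclusions and discussion}\label{Conclusion}

The results are collected in Table~\ref{Table}. In a hardening polynomial trap, the first excited state is stable along its whole branch if and only if the interaction is repulsive. Equation (\ref{key}) shows why: hardening and repulsion enter it with the same sign. A condition of this kind on the trap cannot be dropped, according to the instabilities found numerically for $x^2-0.01x^4$ \cite{ZAKP} and for $|x|$ \cite{KM}.

For higher repulsive modes, the stabilization by anharmonicity is stronger than Ref.~\cite{ZAKP} suggested. No branch, including $\Gamma_2^{(r)}$, has a threshold beyond which it remains unstable. The instabilities observed there on $\Gamma_3^{(r)}$ and $\Gamma_4^{(r)}$ must therefore be confined to bounded ranges of $N$. The reason is a separation of scales. At fixed $n$, the eigenvalues of negative signature grow at most like $\ln\omega$, while all the other nonzero eigenvalues grow at least like $\omega^{1-2/d}$.

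Several questions remain. Our results concern linear stability only. We have not shown that the attractive instability interval closes at large $N$, and we have not treated attractive modes with $n\ge2$. We have also not decided whether $\Gamma_2^{(r)}$ in the quartic trap is stable at all intermediate amplitudes. Equation (\ref{square}) holds in all these cases and may help to settle them.

\end{document}
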